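\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\fM}{\mathfrak M}
\newcommand{\bJ}{\mathbb J}
\newcommand{\bx}{\bar x}
\newcommand{\vphi}{\mathbf v_{\!\phi}}

\begin{document}

\title[Maximal bounds for averages over tori]{Maximal bounds for
two-parameter averages over tori by horizontal slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~Lee and S.~Lee proved that the maximal function over the two-parameter
family of tori of revolution in $\R^3$ is bounded on $L^p$ exactly when $p>2$.
We deduce their theorem in a few lines from Bourgain's circular maximal
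theorem, H\"older's inequality and the Hardy--Littlewood maximal theorem, with
no restriction on the two radii. We also give a short proof of their
$L^p$--$L^q$ theorem for the local maximal operator, in its full range.
Neither proof uses decoupling or the sharp local smoothing theorem of
Guth--Wang--Zhang.
\end{abstract}

\maketitle

\section{Introduction}
The basic results on maximal averages over the dilates of a hypersurface are
the spherical maximal theorem of Stein \cite{Stein2} and its planar
counterpart, due to Bourgain \cite{B}. When the surfaces depend on several
parameters, the problem is usually harder; see \cite{CGY, HZ, LLO} for recent
work on ellipses, ellipsoids and related surfaces. For some families, however,
the geometry reduces it to a one-parameter problem, as Marletta--Ricci
\cite{MR} showed for homogeneous surfaces.

The purpose of this paper is to show that tori in $\R^3$ admit such a
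reduction. For $t,s>0$ and $x=(\bx,x_3)\in\R^2\times\R$, let
\[
\cA_t^sf(x)=\int_0^{2\pi}\!\!\int_0^{2\pi}
f\big(\bx-(t+s\cos\theta)\vphi,\ x_3-s\sin\theta\big)\,d\phi\,d\theta,
\]
where $\vphi=(\cos\phi,\sin\phi)$. If $s<t$, this is an average over the torus
with center $x$, vertical axis, and radii $t$ and $s$.

\subsection*{Two-parameter maximal function}
Fix $c_0\in(0,1)$ and put
\[
\cM f=\sup_{0<s<c_0t}|\cA_t^sf|,\qquad \cM_\ast f=\sup_{t,s>0}|\cA_t^sf|.
\]
For $\cM$, the following is the main result of Lee--Lee
\cite[Theorem 1.1]{LL}. The proof given here covers the larger operator
$\cM_\ast$ as well.

\begin{thm}\label{global}
Let $1\le p\le\infty$. Each of $\cM$ and $\cM_\ast$ is bounded on $L^p(\R^3)$
when $p>2$, and unbounded when $p\le2$.
\end{thm}

The proof in \cite{LL}, which is the only earlier one we know of, decomposes
both radii and both the horizontal and the vertical frequency. Besides
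Bourgain's theorem, it uses two-parameter smoothing estimates, which are
derived there from cone decoupling \cite{BD} and sharp local smoothing
\cite{GWZ}.

It is observed in \cite{LL} that cutting the torus into vertical circles leads
to an unbounded planar maximal operator. We cut it into horizontal circles.
These are all centered on the vertical line through $x$, so the circular
maximal function controls each of them, and the parameter $t$ disappears. What
is left is a one-dimensional average in $x_3$ with density
$2(s^2-z^2)^{-1/2}$, for which H\"older's inequality suffices.

Slicing a surface in order to bring in a known maximal operator is an
established idea. The closest precedents we know are \cite{MR} and the
treatment of bilinear spherical means by Jeong--Lee \cite{JL}.

\subsection*{Localized maximal function}
Given a compact set $\bJ\subset\{(t,s):0<s<t\}$, let
\[
\cM_cf=\sup_{(t,s)\in\bJ}|\cA_t^sf|.
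\]
The same slicing also shortens the proof of \cite[Theorem 1.2]{LL}.

\begin{thm}\label{local}
Let $\mathcal Q$ be the union of the segment $\{(u,u):0\le u<1/2\}$ and the
interior of the quadrangle with vertices
\[
(0,0),\qquad (1/2,1/2),\qquad P_1=(5/11,2/11),\qquad P_2=(3/7,1/7).
\]
For every $(1/p,1/q)\in\mathcal Q$,
\begin{equation}\label{pq}
\|\cM_cf\|_{q}\lesssim\|f\|_{p}.
\end{equation}
\end{thm}

Slicing alone gives \eqref{pq} in the range of Schlag's theorem on circles
\cite{Schlag}. To reach $P_1$ and $P_2$ we add a single $L^2$--$L^6$ estimate,
which comes from the Stein--Tomas and Strichartz inequalities. In that step we
treat $(t,x_3)$ as a point of a second plane and $s$ as a radius there. This
viewpoint is borrowed from the $L^4$ case of \cite[Proposition 2.3]{LL}. The
Sobolev regularity theorems of \cite{LL} are neither used nor reproved here.

\subsection*{Organization of the paper}
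Section \ref{sec2} contains the preparatory estimates, Section \ref{sec3} the
proofs of the maximal bounds, and Section \ref{sec4} the example for $p\le2$.
The whole proof of Theorem \ref{global} consists of Lemma \ref{slice}, Section
\ref{sec:global} and that example. Sections
\ref{sec:circle}--\ref{sec:high} are needed only for Theorem \ref{local}.

\subsection*{Notation}
When an operator on $\R^2$ is applied to a function on $\R^3$, it acts in
$\bx$ with $x_3$ fixed. The Hardy--Littlewood maximal operator in $x_3$ is
denoted by $H_3$. As usual, maximal estimates are proved for Schwartz
functions, and they are interpolated by linearizing the supremum and applying
the Riesz--Thorin theorem. The constants implicit in $\lesssim$ may depend on
the exponents and on the sets $\bJ$ and $I$, but not on the dyadic parameters
$\delta$ and $\lambda$.

\section{Estimates for the averaging operator}\label{sec2}
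For a function $g$ on $\R^2$ and an interval $I\subset\R$, set
\[
\cC_rg(y)=\int_0^{2\pi}g(y-r\vphi)\,d\phi,\qquad
M_Ig=\sup_{r\in I}|\cC_rg|,\qquad M=M_\R .
\]
Since $\cC_rg$ is even and continuous in $r$, $M$ is the usual circular
maximal operator.

\begin{thm}[Bourgain \cite{B}]\label{bourgain}
If $p>2$, then $\|Mg\|_{L^p(\R^2)}\lesssim\|g\|_{L^p(\R^2)}$.
\end{thm}

\subsection{Horizontal slicing}
For a bounded function $a$, define
\begin{equation}\label{Aa}
\cA_t^s[a]f(x)=\int_0^{2\pi}
\cC_{t+s\cos\theta}f(\bx,x_3-s\sin\theta)\,a(\theta)\,d\theta .
\end{equation}
Thus $\cA_t^s=\cA_t^s[1]$.

\begin{lem}\label{slice}
Let $1<\kappa<\infty$ and
$K_\kappa(a)=\big\|a\,|\cos|^{-1/\kappa}\big\|_{L^{\kappa'}[0,2\pi]}$, where
$\kappa'=\kappa/(\kappa-1)$. If $[t-s,t+s]\subset I$, then
\[
|\cA_t^s[a]f(x)|\le K_\kappa(a)
\Big(\frac2s\int_{x_3-s}^{x_3+s}M_If(\bx,z)^\kappa\,dz\Big)^{1/\kappa}.
\]
\end{lem}

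\begin{proof}
Put $h(z)=M_If(\bx,z)$. The integrand in \eqref{Aa} has modulus at most
$h(x_3-s\sin\theta)|a(\theta)|$. By H\"older's inequality,
\[
|\cA_t^s[a]f(x)|\le K_\kappa(a)
\Big(\int_0^{2\pi}h(x_3-s\sin\theta)^\kappa\,|\cos\theta|\,d\theta
\Big)^{1/\kappa}.
\]
Now substitute $z=x_3-s\sin\theta$, which covers $(x_3-s,x_3+s)$ twice.
\end{proof}

\subsection{Estimates for the circular means}\label{sec:circle}
For the rest of this section, $I$ is a compact interval in $(0,\infty)$,
$\lambda\in\{1,2,4,\dots\}$, and $\delta\in\{1,1/2,1/4,\dots\}$. Choose a
nonnegative $\beta\in C_c^\infty((1/2,2))$ with
$\sum_{j\in\mathbb Z}\beta(2^j\,\cdot)=1$ on $(0,\infty)$. On $\R^2$, let
$S_\lambda=\beta(|D|/\lambda)$ for $\lambda\ge2$, and
$S_1=\mathrm{Id}-\sum_{\lambda\ge2}S_\lambda$. Let $\mathcal T$ be the open
triangle with vertices $(0,0)$, $(1/2,1/2)$ and $(2/5,1/5)$.

We quote four classical planar estimates. The first two are usually stated for
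$I=[1,2]$, and extend to any $I$ by scaling.
\begin{enumerate}
\item[(i)] (Schlag \cite{Schlag}; see also \cite{SS}.)
$\|M_Ig\|_q\lesssim\|g\|_p$ for $(1/p,1/q)\in\mathcal T$.
\item[(ii)] (Mockenhaupt--Seeger--Sogge \cite{MSS}.)
$\|M_IS_\lambda g\|_4\lesssim\lambda^{-\epsilon_0}\|g\|_4$ for some
$\epsilon_0>0$.
\item[(iii)] (Strichartz \cite{Str}.)
$\||D|^{-1/2}e^{\pm ir|D|}g\|_{L^6(\R^2\times\R)}\lesssim\|g\|_2$.
\item[(iv)] (Stein--Tomas; see \cite[Ch.~IX]{Stein}.)
$\|\int_0^{2\pi}e^{iy\cdot\vphi}h(\phi)\,d\phi\|_{L^6_y(\R^2)}
\lesssim\|h\|_{2}$.
\end{enumerate}
The $S_\lambda$ are uniformly bounded on $L^p$, and each point of $\mathcal T$
lies strictly between $(1/4,1/4)$ and another point of $\mathcal T$. So
interpolation of (i) and (ii) gives $\epsilon=\epsilon(p,q)>0$ such that
\begin{equation}\label{decay}
\|M_IS_\lambda g\|_q\lesssim\lambda^{-\epsilon}\|g\|_p,
\qquad(1/p,1/q)\in\mathcal T.
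\end{equation}

We also use the familiar inequality
\begin{equation}\label{sob}
\sup_J|F|^q\lesssim L\int_J\big(|F|^q+|L^{-1}F'|^q\big),
\qquad L\ge1,\quad1\le q<\infty,
\end{equation}
on a fixed compact interval $J$. To see it, apply H\"older's inequality to
$\sup_{J'}|F|\le|J'|^{-1}\int_{J'}|F|+\int_{J'}|F'|$ on subintervals $J'$ of
length $|J|/L$.

The next lemma records standard consequences of (iii) and (iv).

\begin{lem}\label{L2}
We have
\begin{align}
\|\cC_rg\|_{L^6(\R^2\times I)}&\lesssim\|g\|_2,\label{str}\\
\|\partial_r^k\cC_rS_\lambda g\|_{L^6(\R^2;L^2(I))}
&\lesssim\lambda^{k-1/3}\|g\|_2,\qquad\lambda\ge2,\quad k=0,1,2,\label{st}\\
\|M_IS_\lambda g\|_6&\lesssim\lambda^{1/6}\|g\|_2.\label{M26}
\end{align}
\end{lem}

\begin{proof}
The multiplier of $\cC_r$ is $2\pi J_0(r|\eta|)$, and the Bessel asymptotics
\cite[Ch.~VIII]{Stein} give
\[
2\pi J_0(\rho)=\sum_\pm c_\pm\rho^{-1/2}e^{\pm i\rho}+m(\rho),\qquad
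|m(\rho)|\lesssim\min(\rho^{-1/2},\rho^{-3/2}).
\]
The two main terms are covered by (iii). The functions $m(r|\cdot|)$, $r\in I$,
are bounded in $L^3(\R^2)$, so $\|m(r|D|)g\|_6\lesssim\|g\|_2$ by the
Hausdorff--Young and H\"older inequalities. This proves \eqref{str}.

For \eqref{st}, write $g_\lambda=S_\lambda g$ and fix $y$. The function
$V(w)=\cC_{|w|}g_\lambda(y)$ on $\R^2$ is the integral of
$g_\lambda(y+\cdot)$ over all rotations. The Fourier transform commutes with
rotations, so $\widehat V(\zeta)=E_{|\zeta|}(y)$, where
\[
E_\rho(y)=\int_0^{2\pi}e^{i\rho y\cdot\vphi}\,
\widehat{g_\lambda}(\rho\vphi)\,d\phi .
\]
Since $\partial_r^k\cC_rg_\lambda(y)$ is the $k$-th radial derivative of $V$,
Plancherel's theorem yields
\[
\int_I|\partial_r^k\cC_rg_\lambda(y)|^2\,dr
\lesssim\int_{\R^2}|\nabla^kV|^2\,dw
\lesssim\lambda^{2k}\int_{\lambda/2}^{2\lambda}|E_\rho(y)|^2\rho\,d\rho .
\]
By (iv) and scaling,
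$\|E_\rho\|_6^2\lesssim\rho^{-2/3}\int_0^{2\pi}
|\widehat{g_\lambda}(\rho\vphi)|^2d\phi$. Hence, by Minkowski's inequality,
the right side has $L^3_y$ norm $\lesssim\lambda^{2k-2/3}\|g\|_2^2$. This is
\eqref{st}.

If $\lambda\ge2$, then \eqref{M26} follows from \eqref{st} and \eqref{sob}
with $q=2$, $L=\lambda$. If $\lambda=1$, it follows from
$M_IS_1g\lesssim(1+|\cdot|)^{-3}\ast|g|$ and Young's inequality.
\end{proof}

\subsection{Dyadic pieces of the torus}\label{sec:pieces}
Suppose that $\bJ\subset\{0<s<t\}$ is a product of two compact intervals of
positive length. Choose $I=[r_1,r_2]\subset(0,\infty)$ so that $s,\,t\pm s\in I$
for all $(t,s)\in\bJ$. As is customary for surfaces with vanishing curvature
(see, e.g., \cite{IKM}), we decompose dyadically around the set where it
vanishes, which here is $\{\cos\theta=0\}$. Let
\[
a_\delta(\theta)=\beta(|\cos\theta|/\delta),\qquad
\fM_\delta f=\sup_{(t,s)\in\bJ}|\cA_t^s[a_\delta]f|.
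\]
Then $\sum_\delta a_\delta=1$ almost everywhere.

\begin{prop}\label{pieces}
With $\epsilon$ as in \eqref{decay},
\begin{align}
\|\fM_\delta S_\lambda f\|_q&\lesssim\delta^{1-2/p}\lambda^{-\epsilon}\|f\|_p,
\qquad(1/p,1/q)\in\mathcal T,\label{gain}\\
\|\fM_\delta S_\lambda f\|_6&\lesssim\delta^{-1/6}\|f\|_2.\label{loss}
\end{align}
\end{prop}

\begin{proof}[Proof of \eqref{gain}, and of \eqref{loss} for $\lambda\le1/\delta$]
Let $1<p\le q<\infty$. The support of $a_\delta$ has measure $O(\delta)$, and
$|\cos\theta|\ge\delta/2$ on it. Hence $K_p(a_\delta)\lesssim\delta^{1-2/p}$,
and Lemma \ref{slice} gives
\[
\fM_\delta S_\lambda f(x)^p\lesssim\delta^{p-2}\int_\R
\mathbf 1_{[-r_2,r_2]}(x_3-z)\,M_IS_\lambda f(\bx,z)^p\,dz .
\]
Taking $L^{q/p}(\R^3)$ norms and using Minkowski's inequality, we get
\[
\|\fM_\delta S_\lambda f\|_q^p\lesssim\delta^{p-2}\int_\R
\|M_IS_\lambda f(\cdot,z)\|_{L^q(\R^2)}^p\,dz .
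\]
Inserting \eqref{decay} proves \eqref{gain}. Inserting \eqref{M26} gives
$\|\fM_\delta S_\lambda f\|_6\lesssim\lambda^{1/6}\|f\|_2$, which implies
\eqref{loss} when $\lambda\le1/\delta$.
\end{proof}

\subsection{When $\lambda>1/\delta$}\label{sec:high}
In the remaining case we use the fact that the $\theta$-integral in \eqref{Aa}
is itself a circular mean.

\begin{proof}[Proof of \eqref{loss} for $\lambda>1/\delta$]
Note that $\lambda\ge2$. For $k=0,1,2$ and a bounded function $b$, set
\begin{align*}
U^k_{\bx}(r,z)&=\partial_r^k\cC_rS_\lambda f(\bx,z),\\
T_k[b](x,t,s)&=\int_0^{2\pi}
U^k_{\bx}(t+s\cos\theta,\,x_3-s\sin\theta)\,b(\theta)\,d\theta .
\end{align*}
The integral runs over the circle in the $(r,z)$-plane with center $(t,x_3)$
and radius $s$. For $(t,s)\in\bJ$ this circle lies in $I\times\R$, so
\[
|T_k[b](x,t,s)|\le\|b\|_\infty\,
\cC_s\big(\mathbf 1_{I\times\R}|U^k_{\bx}|\big)(t,x_3).
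\]
Apply \eqref{str} for fixed $\bx$, then Minkowski's inequality, and then
\eqref{st} for fixed $z$. This gives
\begin{equation}\label{Tk}
\begin{aligned}
\|T_k[b]\|_{L^6(\R^3\times\bJ)}
&\lesssim\|b\|_\infty
\big\|\,\|U^k_{\bx}\|_{L^2(I\times\R)}\big\|_{L^6_{\bx}}\\
&\le\|b\|_\infty\Big(\int_\R
\|\partial_r^k\cC_rS_\lambda f(\cdot,z)\|_{L^6(\R^2;L^2(I))}^2\,dz\Big)^{1/2}\\
&\lesssim\|b\|_\infty\,\lambda^{k-1/3}\|f\|_2 .
\end{aligned}
\end{equation}

We have to bound the supremum over $\bJ$ of
$G=\cA_t^s[a_\delta]S_\lambda f=T_0[a_\delta]$. On functions of the form
$U(t+s\cos\theta,x_3-s\sin\theta)$, the chain rule gives
\[
\partial_s=\frac1{\cos\theta}\,\partial_t+\frac{\tan\theta}{s}\,\partial_\theta
\qquad(\cos\theta\ne0).
\]
The function $a_\delta$ is smooth and periodic, and it vanishes near the zeros
of $\cos\theta$. Integrating by parts in $\theta$, we obtain, for $k=0,1$,
\[
\partial_t^kG=T_k[a_\delta],\qquad
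\partial_t^k\partial_sG
=T_{k+1}[a_\delta/\cos]-s^{-1}T_k[(a_\delta\tan)'].
\]
Here $|a_\delta/\cos|\lesssim\delta^{-1}$ and
$|(a_\delta\tan)'|\lesssim\delta^{-2}\le\lambda/\delta$. Thus \eqref{Tk} shows
that
\[
\|\partial_t^k\partial_s^lG\|_{L^6(\R^3\times\bJ)}
\lesssim\lambda^k(\lambda/\delta)^l\,\lambda^{-1/3}\|f\|_2,
\qquad k,l\in\{0,1\}.
\]
Finally, use \eqref{sob} with $q=6$ twice (as in \cite[Lemma 3.1]{LL}), with
$L=\lambda$ in $t$ and $L=\lambda/\delta$ in $s$. After integration in $x$,
\[
\|\fM_\delta S_\lambda f\|_6
\lesssim(\lambda^2/\delta)^{1/6}\lambda^{-1/3}\|f\|_2
=\delta^{-1/6}\|f\|_2.\qedhere
\]
\end{proof}

\section{Two-parameter maximal estimates}\label{sec3}

\subsection{Proof of Theorem \ref{global} for $p>2$}\label{sec:global}
The case $p=\infty$ is trivial, so let $2<p<\infty$ and pick $\kappa\in(2,p)$.
Since $\kappa'/\kappa<1$, the function $|\cos|^{-\kappa'/\kappa}$ is
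integrable, that is, $K_\kappa(1)<\infty$. Lemma \ref{slice} with $a=1$ and
$I=\R$ gives the pointwise bound
\[
\cM f\le\cM_\ast f\lesssim\big(H_3[(Mf)^\kappa]\big)^{1/\kappa}.
\]
As $H_3$ is bounded on $L^{p/\kappa}$, we have
$\|\cM_\ast f\|_p\lesssim\|Mf\|_p$. Theorem \ref{bourgain}, applied on each
horizontal plane, gives $\|Mf\|_p\lesssim\|f\|_p$. \qed

\begin{rmk}
Conversely, letting $s\to0$ shows that $\cM f\ge2\pi Mf$. Taking
$f(x)=g(\bx)h(x_3)$, one sees that any proof of Theorem \ref{global} must
either use or reprove Bourgain's theorem.
\end{rmk}

\subsection{Proof of Theorem \ref{local}}
After covering $\bJ$ by finitely many rectangles, we may assume that it is as
in Section \ref{sec:pieces}. Then
\begin{equation}\label{sum}
\cM_cf\le\sum_{\delta,\lambda}\fM_\delta S_\lambda f .
\end{equation}
Let $\mathcal E$ be the set of points $(1/p,1/q)$ for which \eqref{pq} holds.
It is convex by interpolation, and it contains $\{(u,u):0\le u<1/2\}$ by
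Theorem \ref{global}. A convex subset of $\R^2$ has the same interior as its
closure. So it is enough to show that $P_1,P_2\in\overline{\mathcal E}$.

Take $X=(u,v)\in\mathcal T$ and $0<\vartheta<1$, and let
\[
(1/p,1/q)=(1-\vartheta)X+\vartheta\,(1/2,1/6).
\]
Interpolating \eqref{gain} and \eqref{loss}, we have
\[
\|\fM_\delta S_\lambda f\|_q\lesssim
\delta^{(1-\vartheta)(1-2u)-\vartheta/6}\,
\lambda^{-(1-\vartheta)\epsilon}\|f\|_p .
\]
By \eqref{sum}, it follows that $(1/p,1/q)\in\mathcal E$ whenever
$(1-\vartheta)(1-2u)>\vartheta/6$. This condition holds if $\vartheta<6/11$
and $X$ is close enough to $(2/5,1/5)$. It also holds if $\vartheta<6/7$ and
$X$ is close enough to $(0,0)$. Therefore $\overline{\mathcal E}$ contains
\[
\tfrac5{11}\big(\tfrac25,\tfrac15\big)+\tfrac6{11}\big(\tfrac12,\tfrac16\big)=P_1
\qquad\text{and}\qquad
\tfrac67\big(\tfrac12,\tfrac16\big)=P_2,
\]
as required. \qed

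\section{Sharpness of the results}\label{sec4}
To finish the proof of Theorem \ref{global}, we show that $\cM$, and hence
$\cM_\ast$, is unbounded on $L^p$ for $1\le p\le2$. The example is the one
indicated in the introduction of \cite{LL}.

Let $h(z)=z^{-1/2}(\log(1/z))^{-1}$ for $0<z<1/2$, and $h(z)=0$ otherwise. Put
$t=2/c_0$ and
\[
f(x)=\mathbf 1_{\{|\bx|<t+3\}}\,h(x_3).
\]
This function is in $L^2$ and has bounded support, so $f\in L^p$ for $p\le2$.
Suppose $|\bx|<1$ and $1<x_3<2$, and take $s=x_3<c_0t$. The substitution
$z=s-s\sin\theta$ gives
\[
\cA_t^sf(x)=4\pi\int_0^{2s}\frac{h(z)\,dz}{\sqrt{z(2s-z)}}
\ge2\pi\int_0^{1/2}\frac{dz}{z\log(1/z)}=\infty .
\]
Thus $\cM f=\infty$ on a set of positive measure. Since $f$ is an increasing
limit of nonnegative $C_c^\infty$ functions, monotone convergence shows that
the $L^p$ bound also fails on the Schwartz class. \qed

\medskip
Examples showing that the range in Theorem \ref{local} is optimal up to its
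boundary are given in \cite[Section 5.1]{LL}.

\end{document}
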